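\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\se}{\mathcal{E}}
\newcommand{\shf}{\mathcal{F}}
\newcommand{\shfi}{\mathcal{F}^{\infty}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\re}{\mathrm{Re}\,}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\Box$\end{trivlist}}
\numberwithin{equation}{section}
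\newcommand{\sect}[1]{\stepcounter{section}\bigskip\pagebreak[3]\noindent
{\bf \thesection. #1}\par\nopagebreak\bigskip}
\begin{document}

\centerline{\bf A COMPLEX FROBENIUS THEOREM}
\centerline{\bf WITHOUT FINITENESS CONDITIONS,}
\centerline{\bf \L OJASIEWICZ IDEALS AND QUASIANALYTIC CLASSES}
\bigskip

\sect{Introduction}

In \cite{We}, following a proposal of Siu, B. Weinkove proved a complex Frobenius theorem and used it to construct destabilizing subsheaves of holomorphic vector bundles. Let $E$ be such a bundle, of rank $r$, on an $n$-dimensional complex manifold $X$, and write $\se$ and $\se^\infty$ for its sheaves of holomorphic and smooth sections. The theorem concerns subsheaves of $\C^\infty$-modules $\shfi\subseteq\se^\infty$ with
\begin{equation}\label{incl}
\dbar\shfi\subseteq\shfi\otimes T^{0,1}.
\end{equation}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
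It says that $\shfi$ comes from a coherent subsheaf of $\se$, provided that $\shfi$ has local resolutions, possibly infinite, by free modules of finite rank. In the real analytic category, local finite generation is enough. Pali \cite{Pa} had treated abstract sheaves with resolutions of finite length, and the locally free case goes back to Koszul and Malgrange \cite{KM}. Gong and Rosay \cite{GR} studied the related inequality $|\dbar f|\le C|f|$ for a single function.

A sheaf which is defined by estimates, as multiplier sheaves are, does not come with a finite set of generators. In this paper we characterize the subsheaves of $\se^\infty$ which come from coherent sheaves, assuming neither a resolution nor finite generation. We also replace (\ref{incl}) by a condition on Taylor series.

We call $\shfi$ \emph{formally stable} if, at each point $y$, the set of Taylor series of elements of $\shfi_y$ is preserved by the operators $\partial/\partial\ov z_j$. This is weaker than (\ref{incl}). A sheaf of ideals $\sI\subseteq\C^\infty$ with zero set $Z$ is \emph{\L ojasiewicz} if for each $x\in Z$ there are $F\in\sI_x$ and $\nu\ge1$ with
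\begin{equation}\label{loj}
|F|\ge\dist(\cdot,Z)^\nu\quad\textrm{near }x.
\end{equation}
Contrary to the usual convention, $\sI$ is not required to be finitely generated. In holomorphic coordinates and a holomorphic frame, the holomorphic $k$-jet of a smooth section $f$ is
$$j^kf=\sum_{|\alpha|\le k}\frac{\partial^{|\alpha|} f}{\partial z^\alpha}\,\frac{\zeta^\alpha}{\alpha!},$$
a function with values in $(\CC[\zeta]/(\zeta)^{k+1})^r=\CC^m$. The \emph{Wronskian ideal} $\sW_{k,l}\subseteq\C^\infty$ is generated by the components of all the products $j^kf_1\wedge\cdots\wedge j^kf_l$, where the $f_i$ are local sections of $\shfi$. It is independent of the coordinates and the frame.

\bigskip
\noindent
{\bf Theorem 1} {\it Let $\shfi\subseteq\se^\infty$ be any subsheaf of $\C^\infty$-modules, and put $\shf=\ker\dbar|_{\shfi}$. Then $\shf$ is coherent and
$$\shf\otimes_\so\C^\infty=\shfi$$
if and only if
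\begin{enumerate}
\item[(i)] the Wronskian ideals $\sW_{k,l}$ are \L ojasiewicz;
\item[(ii)] $\shfi$ is formally stable.
\end{enumerate}
To obtain the conclusion near a point $x$, it is enough to have (ii) together with (i) for one value $k\ge k_0$, where $k_0$ depends only on the Taylor series at $x$ of the elements of $\shfi_x$.}

\bigskip

We will check that (i) holds for every locally finitely generated sheaf satisfying (\ref{incl}). So Theorem 1 contains the smooth case of \cite[Theorem 1]{We}, and shows that the resolution there can be dropped. We do not consider abstract sheaves as in \cite{Pa}.

Three examples show the role of (i). All satisfy (ii), and in each of them the conclusion fails at the origin.
\begin{enumerate}
\item \emph{Finite generation cannot replace (i).} Take the principal ideal generated by $e^{-1/|z|^2}$.
\item \emph{No bound which decays faster than every power can replace (\ref{loj}).} Take the ideal of functions flat at $0$. If $\omega$ is increasing and $\omega(s)=O(s^\nu)$ for all $\nu$, a dyadic partition of unity gives a flat $F\ge\omega(|z|)^{1/m}$. The determinant of the $j^k(z^\alpha F)$, $|\alpha|\le k$, is $F^m\ge\omega(|z|)$, and it lies in $\sW_{k,l}$ for all $l\le m$.
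\item \emph{There is no universal $k_0$.} On $\CC^2$ take the ideal generated by $w^{a+1}$ and all $w^a\psi(z)$ with $\psi$ flat at $0$. For $k<a$ and $1\le l\le m$, the ideal $\sW_{k,l}$ vanishes on $\{w=0\}$ and contains a power of $w$, so it is \L ojasiewicz.
\end{enumerate}

The main step in the proof concerns a single ideal. Thom \cite{Th} showed that the zero set of a finitely generated \L ojasiewicz ideal is a manifold at a dense set of its points. For formally stable ideals we find complex varieties through every point of the zero set.

\bigskip
\noindent
{\bf Theorem 2} {\it Let $\sI\subseteq\C^\infty$ be a formally stable \L ojasiewicz ideal with zero set $Z$, and let $x\in Z$. Let $I_x\subset\CC[[z-x]]$ be the ideal of holomorphic parts of the Taylor series of elements of $\sI_x$. Then each minimal prime of $I_x$ is generated by the ideal of an irreducible complex analytic germ, and this germ is contained in $Z$.}

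\bigskip

We apply Theorem 1 to extend the real analytic case of Weinkove's theorem. Let $M_k=\mu_1\cdots\mu_k$, where $1=\mu_0\le\mu_1\le\mu_2\le\cdots$ and $\mu_k\le C^k$. The Denjoy-Carleman class $\C^M$ consists of the smooth functions which locally satisfy $|D^\gamma f|\le C^{|\gamma|+1}|\gamma|!\,M_{|\gamma|}$. Its stalks are local rings, closed under differentiation. It is \emph{quasianalytic} if it contains no nonzero flat germ, and $M_k\equiv1$ gives the real analytic functions. Write $\se^M$ for the sheaf of sections of $E$ of this class.

\bigskip
\noindent
{\bf Theorem 3} {\it
\begin{enumerate}
\item[(a)] Let $\shf^M\subseteq\se^M$ be a subsheaf of $\C^M$-modules, preserved by the $\partial/\partial\ov z_j$ and locally generated by a family of sections. If $\C^M$ is quasianalytic the family may be infinite; otherwise assume that it is finite. Then $\shf=\ker\dbar|_{\shf^M}$ is coherent and $\shf\otimes_\so\C^M=\shf^M$.
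\item[(b)] The class $\C^M$ is quasianalytic if and only if every submodule of $\se^M_x$ preserved by the $\partial/\partial\ov z_j$ is generated by finitely many holomorphic germs.
\end{enumerate}}

\medskip

In the quasianalytic case finite generation is thus a conclusion. It is not automatic, since Belotto da Silva and Kiro \cite{BK} have recently constructed quasianalytic Denjoy-Carleman classes whose local rings are not Noetherian.

Section 2 derives Theorem 1 from Theorem 2. Theorem 2 is proved in section 3, and Theorem 3 in section 4.

\bigskip
\noindent
{\it Notation and quoted results}
\bigskip

All questions are local, so we take $X\subseteq\CC^n$ and $E$ trivial. Put $\hat\so_y=\CC[[z-y]]$ and $R=\hat\so_0$. The dimension of a prime $\fp\subset R$ is that of $R/\fp$. For smooth $f$, let $\hat f_y=\sum\partial_z^\alpha f(y)(z-y)^\alpha/\alpha!$ be the holomorphic part of its Taylor series. The ideal of an analytic germ $V$ is denoted by $I(V)$. We use the following two theorems.

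\medskip
\noindent
{\bf (M)} (Malgrange \cite[Ch. VI]{Ma}.) The ring $\C^\infty_y$ is flat over $\so_y$. If $\sS\subseteq\so^r$ is coherent and the Taylor series of a smooth section $f$ at each point $y$ lies in the module generated by $\sS_y$, then $f$ is a section of $\sS\C^\infty$.

\medskip
\noindent
{\bf (G)} (Gabrielov \cite{Ga}; see \cite{BCR}.) Let $\Gamma:(\CC^e,0)\to(\CC^n,0)$ be holomorphic of generic rank $e$. The prime $\{g\in R\mid g\circ\Gamma=0\}$ has dimension at least $e$. If its dimension is $e$, it equals $I(V)R$ for an irreducible analytic germ $V$.

\medskip

Recall that $I(V)R$ is a prime of dimension $\dim V$ when $V$ is irreducible. So if $\Gamma$ is a germ of a resolution of $V$, the prime in (G) is $I(V)R$. Applying this to each irreducible component shows that
\begin{equation}\label{van}
f|_V=0\ \Longrightarrow\ \hat f_y\in I(V)\hat\so_y
\end{equation}
for every smooth germ $f$ and every analytic germ $V$ at $y$.

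\sect{The Frobenius theorem}

Write $N_y=\{\hat f_y\mid f\in\shfi_y\}$. For a submodule $N\subseteq\hat\so_y^r$, let $W_{k,l}(N)$ be the ideal generated by the components of all $j^ks_1\wedge\cdots\wedge j^ks_l$ with $s_i\in N$.

\begin{lemma}\label{formal}
Suppose that $\shfi$ is formally stable. Then $N_y$ is a submodule of $\hat\so_y^r$, and it generates the module of Taylor series of $\shfi_y$. In particular, each element of $N_y$ is the full Taylor series of a germ in $\shfi_y$. The ideal $\sW_{k,l}$ is formally stable, and its holomorphic parts at $y$ form the ideal $W_{k,l}(N_y)$.
\end{lemma}
\begin{proof}
Take $y=0$. By Borel's theorem the Taylor series form a submodule $T\subseteq\CC[[z,\ov z]]^r$, and by Krull's theorem all submodules are closed in the adic topology. If $s=\sum s_\beta(z)\ov z^\beta\in T$ then
$$s_0=\sum_\beta\frac{(-\ov z)^\beta}{\beta!}\,\partial_{\ov z}^\beta s\in T.$$
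The same holds for the $\ov z$-derivatives of $s$, so every $s_\beta$ lies in $T$ and hence in $N_0$. This proves the claims about $\shfi$. The remaining ones hold because determinants are multilinear, $\partial/\partial\ov z_j$ commutes with $j^k$, and $f\mapsto\hat f_0$ respects products and $z$-derivatives.
\end{proof}

The next proposition gives the necessity in Theorem 1, since $\shf\C^\infty$ is locally finitely generated and satisfies (\ref{incl}) when $\shf$ is coherent. It also gives the comparison with \cite{We}. The use of multiplier ideals here follows Demailly's approximation method \cite{De}.

\begin{proposition}\label{fg}
If $\shfi$ is locally finitely generated and satisfies (\ref{incl}), then its Wronskian ideals are \L ojasiewicz.
\end{proposition}
\begin{proof}
We have
\begin{equation}\label{zeta}
\zeta_i\,j^kf=j^k(z_if)-z_i\,j^kf.
\end{equation}
So for smooth $\phi$, the jet $j^k(\phi f)$ is a smooth combination of the $j^k(z^\alpha f)$ with $|\alpha|\le k$. Hence $\sW_{k,l}$ is locally finitely generated, and it satisfies (\ref{incl}). Near a point of its zero set $Z$, let $h$ be a column of generators, so that $\dbar h=Ah$ with $A$ smooth. We may assume $h\not\equiv0$.

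On each complex line, $h$ is a holomorphic section of the trivial Hermitian bundle with holomorphic structure $\dbar-A$. The curvature is bounded independently of the line. Therefore $\varphi=\log|h|^2+C|z|^2$ is plurisubharmonic for large $C$. The multiplier ideal of $(n+1)\varphi$ is coherent \cite{Na}. Let $g$ be a column of its generators. Then $g^{-1}(0)\subseteq Z$ and $\int|g|^2|h|^{-2n-2}<\infty$. For $y\notin Z$ we have $|h|\le C|h(y)|$ on the ball of radius $|h(y)|$ about $y$, so the mean value inequality gives $|g(y)|\le C|h(y)|$. The classical \L ojasiewicz inequality for $g$ now gives (\ref{loj}) for a multiple of $|h|^2$.
\end{proof}

For sufficiency we need to recognize primary components by their jets, in the manner of the Zariski-Nagata theorem. Let $\fp\subset R$ be prime, with residue field $K$. For a submodule $N\subseteq R^r$, let $L_k(N,\fp)\subseteq K^m$ be the $K$-span of the classes of the $j^ks$, $s\in N$. Thus
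\begin{equation}\label{rank}
\dim L_k(N,\fp)<l\iff W_{k,l}(N)\subseteq\fp.
\end{equation}

\begin{lemma}\label{alg}
Let $\fp$ be an associated prime of $R^r/N$, and let $Q\supseteq N$ be a $\fp$-primary submodule of $R^r$. For all large $k$:
\begin{enumerate}
\item[(a)] if $s\in R^r$ and $j^ks\in L_k(N,\fp)$, then $s\in Q$;
\item[(b)] $\fp$ is a minimal prime of $W_{k,\rho+1}(N)$, where $\rho=\dim L_k(N,\fp)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taylor expansion $g\mapsto\sum(\partial^\alpha g\bmod\fp)\zeta^\alpha/\alpha!$ defines a local homomorphism $\tau:R_\fp\to K[[\zeta]]$. Choose coordinates $(t,w)$ such that $\CC[[t]]\subseteq R/\fp$ is a Noether normalization. The minimal polynomials $g_j(t,w_j)\in\fp$ of the $w_j$ satisfy $\partial g_j/\partial w_j\notin\fp$, so the $\tau(g_j)$ have independent linear parts. The $g_j$ are therefore a regular system of parameters of $R_\fp$ which $\tau$ sends to a regular sequence. Hence $\tau$ is faithfully flat.

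By (\ref{zeta}), $L_k(N,\fp)$ is the reduction of $\tau(N)K[[\zeta]]$ modulo $(\zeta)^{k+1}$. By Krull's theorem and faithful flatness, the modules
$$\{s\in R_\fp^r\mid j^ks\in L_k(N,\fp)\}$$
decrease to $N_\fp$ as $k\to\infty$. The same is true with $Q$ in place of $N$. In that case the sequence is eventually constant, because $R^r_\fp/Q_\fp$ has finite length. Since $Q_\fp\cap R^r=Q$, this gives (a).

Choose $s\in R^r$ whose class in $R^r/N$ has annihilator $\fp$, and put $N'=N+Rs$. Then $s\notin N_\fp$, so $\dim L_k(N',\fp)>\rho$ for large $k$. For a prime $\fq\subsetneq\fp$ we have $N'_\fq=N_\fq$, and so
$$\dim L_k(N,\fq)=\dim L_k(N',\fq)\ge\dim L_k(N',\fp)>\rho.$$
Now (b) follows from (\ref{rank}).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem 1]
Take $x=0$ and let $N=N_0=\bigcap Q_i$ be an irredundant primary decomposition (empty if $N=R^r$). Let $k_0$ be such that Lemma \ref{alg} applies to every $Q_i$ for $k\ge k_0$. Assume (ii), and (i) for one such $k$. For each component $Q$ we will construct a coherent sheaf $\sQ\subseteq\so^r$ near $0$ whose completed stalks satisfy
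\begin{equation}\label{goal}
\hat\sQ_0\subseteq Q,\qquad N_y\subseteq\hat\sQ_y\quad\textrm{for all $y$ near }0.
\end{equation}

\medskip
\noindent
{\it Step 1.} Let $\fp$ be the prime of $Q$ and $\rho=\dim L_k(N,\fp)$. By Lemma \ref{alg}(b) and Theorem 2, $\fp=I(V)R$, where $V$ is an irreducible germ on which $\sW_{k,\rho+1}$ vanishes. So for $y\in V$ the space
$$J_y=\{j^kf(y)\mid f\in\shfi_y\}\subseteq\CC^m$$
has dimension at most $\rho$. Choose $s_1,\ldots,s_\rho\in N$ whose jets are a basis of $L_k(N,\fp)$, and choose $f_i\in\shfi_0$ with Taylor series $s_i$. Put
$$p=j^kf_1\wedge\cdots\wedge j^kf_\rho,$$
with $p=1$ if $\rho=0$. Among its components $p_a$ there is one, $p_0$, whose Taylor series is not in $\fp$. If $y\in V$ and $p_0(y)\ne0$, then $p(y)$ spans $\bigwedge^\rho J_y$. By (ii), the $\ov z$-derivatives of $p$ at $y$ lie in the same line. Hence $\dbar(p_a/p_0)=0$ at $y$.

We claim that the ratios $p_a/p_0$ are meromorphic on $V$. (Subsheaves are obtained from meromorphic maps to a Grassmannian in \cite{UY} as well.) We may assume $\dim V=e\ge1$. Let $\sigma:\tilde V\to V$ be a resolution. At a point of $\sigma^{-1}(0)$, the Taylor series of $p_0\circ\sigma$ is holomorphic and nonzero. So there are an integer $b$ and coordinates $(u,v)\in\CC^{e-1}\times\CC$ on a closed polydisc, with $|v|\le\ep$, such that $\partial_v^b(p_0\circ\sigma)$ has no zeros and $p_0\circ\sigma$ has no zeros on $|v|=\ep$.

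Consider a point $(u',v')$ of the polydisc, with image $y$. Replace the $f_i$ by germs $f'_i\in\shfi_y$ whose Taylor series are the holomorphic parts of those of the $f_i$ at $y$, and form $p'$ from them. On the disc $u=u'$,
$$p'_0\circ\sigma=c(v-v')^j+O(|v-v'|^{j+1})$$
for some $c\ne0$ and $j\le b$. So $(p'_a/p'_0)\circ\sigma$ is holomorphic in a punctured neighbourhood of $v'$ and has at most a pole at $v'$. These ratios are Pl\"ucker coordinates of the spaces $J$, and so do not depend on the sections used. It follows that $(p_a/p_0)\circ\sigma$ extends meromorphically to every disc $u=u'$.

By Levi's theorem \cite[Ch. 1]{Si}, a function which is holomorphic near $|v|=\ep$ and extends meromorphically to each of these discs is meromorphic on the polydisc. The extension equals $(p_a/p_0)\circ\sigma$ on the dense set where $p_0\circ\sigma\ne0$. So the extensions patch together near $\sigma^{-1}(0)$ and descend to $V$, which proves the claim.

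Clearing denominators, we obtain a holomorphic map $P$ from a neighbourhood of $0$ to $\bigwedge^\rho\CC^m$ such that
\begin{equation}\label{P}
P_0\notin I(V),\qquad P_0\,p=p_0\,P\quad\textrm{on }V.
\end{equation}
On a dense subset of $V$, the kernel of $\wedge P(y)$ on $\CC^m$ is $J_y$.

\medskip
\noindent
{\it Step 2.} Define
$$\sQ=\{s\in\so^r\mid j^ks\wedge P=0\textrm{ on }V\}.$$
Let $\sM$ be the image of $\wedge P:\so_V^m\to\bigwedge^{\rho+1}\so_V^m$. By (\ref{zeta}) each $J_y$ is preserved by the $\zeta_i$, hence so is the kernel of this map. Thus the $\zeta_i$ act on the coherent sheaf $\sM$ as commuting nilpotent endomorphisms.

Give $\sM$ a second $\so$-module structure by letting $g$ act as $j^kg$. The two structures agree on the quotients of the finite filtration $(\zeta)^i\sM$. So $\sM$ is coherent for the second structure too, and both define the same adic topology on each stalk. For the second structure the map $s\mapsto j^ks\wedge P$ is $\so$-linear. Hence $\sQ$ is coherent and, since completion is exact,
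\begin{equation}\label{Qhat}
\hat\sQ_y=\{s\in\hat\so_y^r\mid j^ks\wedge P\equiv0\bmod I(V)\hat\so_y\}.
\end{equation}

If $f\in\shfi_y$, then $j^kf\wedge P$ vanishes on a dense subset of $V$ near $y$, and so on $V$. By (\ref{van}) and (\ref{Qhat}), $\hat f_y\in\hat\sQ_y$. If $s\in\hat\sQ_0$, then (\ref{P}), (\ref{van}) and (\ref{Qhat}) give
$$j^ks\wedge j^ks_1\wedge\cdots\wedge j^ks_\rho\equiv0\bmod\fp,$$
so $s\in Q$ by Lemma \ref{alg}(a). This proves (\ref{goal}).

\medskip
\noindent
{\it Step 3.} Let $\sS=\bigcap\sQ_i\subseteq\so^r$. By (\ref{goal}), $\hat\sS_0=N$ and $N_y\subseteq\hat\sS_y$ for $y$ near $0$. Lemma \ref{formal} and (M) give $\shfi\subseteq\sS\C^\infty$ near $0$. Let $g$ be a column of minimal generators of $\sS_0$, and choose a column $f$ of elements of $\shfi_0$ with Taylor series $g$. Then $f=Bg$ for a smooth square matrix $B$, and so $g=\hat B_0g$. Since $g$ also generates $N$ minimally, $B(0)$ is the identity. Hence $g=B^{-1}f$ consists of sections of $\shfi$, and $\shfi=\sS\C^\infty$ near $0$.

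By flatness, $\sS\C^\infty=\sS\otimes\C^\infty$. Finally $\shf=\sS$, because $\hat\sS_y\cap\so_y^r=\sS_y$.
\end{proof}

\sect{Zero sets of \L ojasiewicz ideals}

We now prove Theorem 2. Of the previous section we use only Lemma \ref{formal}. We begin with a real variable lemma, which says that in most fibres of a projection an approximate zero lies close to a true zero. The proof uses Yomdin's method of semialgebraic approximation \cite{Yo}.

\begin{lemma}\label{real}
Let $F$ be smooth near $0\in\RR^a$, with zero set $Z\ni0$, and suppose that $|F|\ge\dist(\cdot,Z)^\nu$. Let $\pi:\RR^a\to\RR^b$ be a coordinate projection. There are a neighbourhood $U$ of $0$ and $\theta>0$ such that, for all small $\ep$, the following holds with a set $\Sigma_\ep\subset\RR^b$ of measure at most $\ep^\theta$. If $z\in U$, $|F(z)|\le\ep$ and $\pi(z)\notin\Sigma_\ep$, then there is $z'\in Z$ with $\pi(z')=\pi(z)$ and $|z'-z|\le\ep^\theta$.
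\end{lemma}
\begin{proof}
Fix a small closed cube centred at $0$, and take $U$ relatively compact in its interior. For small $\delta$, cut the cube into $O(\delta^{-1/(2\nu)})$ closed cubes of side at most $\delta^{1/(2\nu a)}$. On each of them, a Taylor polynomial $P$ of a fixed large degree approximates $F$ within $\delta/4$. Given a closed ball $B$ in the large cube, let $S$ be the union over the small cubes of the parts of $B$ where $|P|\le\delta/4$. Then
$$Z\cap B\subseteq S\subseteq B\cap\{|F|\le\delta/2\}.$$
By the Tarski-Seidenberg theorem, the projection of each part has its boundary in a real algebraic hypersurface of bounded degree. Within a fixed bounded set, the $\lambda$-neighbourhood of such a hypersurface has measure $O(\lambda)$ \cite{Wo}. So the points outside $\pi(S)$ and within $\delta^{1/\nu}$ of it form a set of measure at most $C\delta^{1/(2\nu)}$, with $C$ independent of $B$ and $\delta$.

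Now start from a ball $B_0$ and put $\delta_i=2^{-i}\ep$. Let $B_{i+1}$ be $B_i$ with its radius increased by $\delta_i^{1/\nu}$, and let $A_i=\pi(B_i\cap\{|F|\le\delta_i\})$. Construct $S$ from $B_{i+1}$ and $\delta_i$. Every point of $A_i$ is within $\delta_i^{1/\nu}$ of $\pi(Z\cap B_{i+1})$, and
$$\pi(Z\cap B_{i+1})\subseteq\pi(S)\subseteq A_{i+1}.$$
So $A_i\setminus A_{i+1}$ has measure at most $C\delta_i^{1/(2\nu)}$. Let $B_\infty$ be the limiting closed ball, whose radius exceeds that of $B_0$ by $O(\ep^{1/\nu})$. By compactness $\bigcap A_i\subseteq\pi(Z\cap B_\infty)$. Hence $A_0\setminus\pi(Z\cap B_\infty)$ has measure $O(\ep^{1/(2\nu)})$.

Choose $\theta$ with $(a+1)\theta<1/(2\nu)$. Cover $U$ by $O(\ep^{-a\theta})$ balls $B_0$ of radius $\ep^\theta/3$, and let $\Sigma_\ep$ be the union of the sets $A_0\setminus\pi(Z\cap B_\infty)$.
\end{proof}

From now on $\sI$ is as in Theorem 2. For $y\in Z$ put
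$$d(y)=\dim\hat\so_y/I_y,\qquad Z_e=\{y\in Z\mid d(y)=e\}.$$
By Lemma \ref{formal}, every element of $I_y$ is the Taylor series of a germ in $\sI_y$, and this germ vanishes on $Z$.

We will use the fact that \emph{finite colength is an open condition}: if finitely many series generate an ideal of colength at most $\mu$ in $R$, so do any series with nearby $\mu$-jets. Indeed, for the new ideal $J$ the colength of $J+\fm^{\mu+1}$ is at most $\mu$. So the chain $J+\fm^i$, $0\le i\le\mu+1$, has a repetition, and $\fm^\mu\subseteq J$ by Nakayama's lemma.

\begin{lemma}\label{dim}
\begin{enumerate}
\item[(a)] The function $d$ is upper semicontinuous on $Z$.
\item[(b)] Near a point of $Z_e$, there is a linear projection to $\CC^e$ whose fibres meet $Z$ in a bounded number of points.
\item[(c)] The set $\{d<e\}$ has zero $2e$-dimensional Hausdorff measure.
\end{enumerate}
\end{lemma}
\begin{proof}
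Let $0\in Z_e$. Choose linear forms $t=(t_1,\ldots,t_e)$, and a column $f$ of elements of $\sI_0$ with holomorphic Taylor series, such that $(t,\hat f_0)$ has finite colength. Then so does $(t-t(y),\hat f_y)$ for $y$ near $0$, which gives (a). The real map $(t,f)$ has a finite dimensional local algebra. By Malgrange's preparation theorem \cite[Ch. V]{Ma}, each real coordinate satisfies a monic equation whose coefficients are smooth functions of $(t,f)$. This gives (b).

Let $d(y)<e$. The limits of $(z-y)/|z-y|$ as $z\to y$ in $Z$ are zeros of the initial forms of all elements of $I_y$. These forms define a complex cone of dimension $d(y)$. So there are an integer $j$ and a linear map $\lambda:\CC^n\to\CC^{e-1}$, with coefficients in $\mathbf{Q}(i)$, such that $|z-y|\le|\lambda(z-y)|$ whenever $z\in Z$ and $|z-y|<1/j$. It follows that $\{d<e\}$ is a countable union of Lipschitz images of subsets of $\CC^{e-1}$.
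\end{proof}

The next lemma finds points of $Z_e$ along a formal component of dimension $e$, and separates them from the other components.

\begin{lemma}\label{sector}
Let $\fp$ be a minimal prime of $I_0$ of dimension $e\ge1$. Let $z=(t,w)\in\CC^e\times\CC^{n-e}$ be holomorphic coordinates such that $t$ is a system of parameters of $R/\fp$. Then there are a ball $D\subseteq\CC^{e-1}$, a sector
$$\Lambda=\{\tau(1,u)\mid 0<|\tau|<\delta,\ u\in D\}\subset\CC^e,$$
and a bounded open set $G\subseteq\Lambda\times\CC^{n-e}$, such that $Y=Z_e\cap G$ has the following properties.
\begin{enumerate}
\item[(a)] $Y$ is closed in $\Lambda\times\CC^{n-e}$. As $t\to0$ on $Y$, we have $w\to0$, and every smooth function with Taylor series in $\fp$ is $O(|t|^\infty)$.
\item[(b)] The proportion of the measure of $\Lambda_s=\Lambda\cap\{s\le|t|\le2s\}$ covered by the projection of $Y$ tends to $1$ as $s\to0$.
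\end{enumerate}
\end{lemma}
\begin{proof}
The ring $R/\fp$ is a finite extension of $A=\CC[[t]]$. By Weierstrass preparation and division, $\fp$ has finitely many generators $g_i\in A[w]$, where for $j\le n-e$ the element $g_j(t,w_j)$ is a distinguished polynomial. Since $\fp$ is minimal, $q\fp^l\subseteq I_0$ for some $q\notin\fp$ and some $l\ge1$. Let $\omega\in R/\fp$ be a primitive element for the extension of fraction fields, with minimal polynomial $P\in A[\xi]$. We can choose a nonzero $\Delta\in A$ and polynomials $T_j\in A[\xi]$ such that
\begin{equation}\label{Delta}
\Delta\in qR+\fp,\qquad\Delta w_j=T_j(\omega)\ \textrm{ in }R/\fp.
\end{equation}
By Borel's theorem, represent all these series by smooth functions, keeping polynomials in $w$ or $\xi$ polynomial. We use the same letters for them. Formal identities then hold up to flat errors.

Let $b$ be the order of $\Delta$, and choose $D$ so that the initial form of $\Delta$ has no zero on $\{1\}\times\ov D$. For small $\delta$ we have $|\Delta|\ge c|t|^b$ on $\Lambda$. We will shrink $\delta$ as needed. Put
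$$G=\{(t,w)\mid t\in\Lambda,\ |g_i(t,w)|<|t|^{b+1}\textrm{ for all }i\}.$$

\medskip
\noindent
{\it Step 1.} The distinguished polynomials show that $|w|\le C|t|^\kappa$ on $G$ for some $\kappa>0$. So functions flat at $0$ are $O(|t|^\infty)$ on $G$, and (\ref{Delta}) gives $|q|\ge c'|t|^b$ there. Choose $f_i\in\sI_0$ with Taylor series $qg_i^l$. Then on $G$,
\begin{equation}\label{quot}
f_i/q-g_i^l=O(|t|^\infty),\quad\textrm{together with all derivatives}.
\end{equation}
Hence $g_i=O(|t|^\infty)$ on $Z\cap G$. In particular $|g_i|\le\frac12|t|^{b+1}$ there, so $Z\cap G$ is closed in $\Lambda\times\CC^{n-e}$.

The $f_i/q$ are sections of $\sI$ over $G$. By (\ref{quot}), as $y\to0$ in $G$ the jets at $y$ of $(t-t(y),f_i/q)$ tend to the jets at $0$ of $(t,g_i^l)$, which has finite colength. So $d\le e$ on $Z\cap G$. Together with Lemma \ref{dim}(a), this proves (a).

\medskip
\noindent
{\it Step 2.} For $t\in\Lambda$ choose a root $\xi$ of $P(t,\cdot)$, and put $w_j(t)=T_j(t,\xi)/\Delta(t)$. The roots are bounded. The formal polynomial $\Delta^{\deg g_i}g_i(t,T/\Delta)\in A[\xi]$ vanishes at $\omega$, so it is divisible by $P$. Therefore $g_i(t,w(t))=O(|t|^\infty)$, and $(t,w(t))\in G$.

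Let $F$ be as in (\ref{loj}). Near $0$ its zero set is $Z$. By Lemma \ref{formal} its Taylor series lies in the ideal generated by the $g_i$, so $F(t,w(t))=O(|t|^\infty)$. Apply Lemma \ref{real} with $\ep=s^j$, where $j\theta>\max(b+1,2e)$. For small $s$ and all $t\in\Lambda_s$ outside a set of measure $o(s^{2e})$, we obtain a point of $Z$ over $t$ within $s^{j\theta}$ of $(t,w(t))$. This point lies in $G$. By Lemma \ref{dim}(c), it lies in $Z_e$ for almost every such $t$. This proves (b).
\end{proof}

\begin{lemma}\label{max}
Let $e\ge1$, and let $\phi$ be a smooth real function whose Levi form at $y\in Z_e$ has at least $n-e+1$ positive eigenvalues. Then $\phi|_{Z_e}$ does not have a local maximum at $y$.
\end{lemma}
\begin{proof}
Take $y=0$ and $\phi(0)=0$, and let $\fp$ be a minimal prime of $I_0$ of dimension $e$. Generic linear forms $\lambda,t_2,\ldots,t_e$ are a system of parameters of $R/\fp$. We choose them so that the Levi form is positive on $\{t_2=\cdots=t_e=0\}$. Then near $0$,
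$$\phi\ge\re H+c|z|^2-C\sum_{j\ge2}|t_j|^2,$$
where $H$ is a holomorphic polynomial vanishing at $0$. No minimal prime of $\fp+(t_2,\ldots,t_e)$ contains $\lambda$. So for a suitable small $\ep$, the function $t_1=H+\ep\lambda^2$ avoids all these primes. Then $t=(t_1,\ldots,t_e)$ is a system of parameters of $R/\fp$, and
$$\phi\ge\re t_1-C|t|^2.$$

We make the $t_j$ into coordinates by passing to the graph of $t$ in $\CC^e\times X$. The ideal generated by $\sI$ and the equations of the graph is formally stable and \L ojasiewicz, and it has the same formal quotient rings as $\sI$. On a sector $\Lambda$, a fixed positive proportion of $\Lambda_s$ satisfies $\re t_1\ge c'|t|$. So Lemma \ref{sector} gives points of $Z_e$ which tend to $0$ and satisfy $\re t_1\ge c'|t|>0$. Eventually $\phi>0$ at these points.
\end{proof}

Thus $Z_e$ has a local maximum property of the kind studied by S\l odkowski \cite{Sl}. The passage from such a property and finite fibres to analyticity is a classical argument in the theory of uniform algebras. We give a direct version of it.

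\begin{lemma}\label{an}
Near each of its points, $Z_e$ is an analytic set of pure dimension $e$.
\end{lemma}
\begin{proof}
By Lemma \ref{dim} we may assume $e\ge1$. We may also work in coordinates $(t,w)$ on an open set where $Z_e$ is closed and the fibres of $t|_Z$ have bounded cardinality. Call a relatively compact product of balls $T\times W$ a \emph{box} if $Z$ misses $\ov T\times\partial W$. Each point of $Z$ is the centre of arbitrarily small boxes.

Suppose that $K=Z_e\cap(\ov T\times W)$ is not empty. Let $H$ be a holomorphic polynomial, and let $h(t)$ be real and harmonic near the projection of $K$. Then
\begin{equation}\label{mp}
\re H+h\ \textrm{ attains its maximum on $K$ over }\partial T.
\end{equation}
Indeed, the Levi form of $\re H+h+\ep|z|^2$ is block diagonal. Its $t$-block has positive trace and its $w$-block is positive definite. So we can apply Lemma \ref{max} and let $\ep\to0$.

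It follows that $t|_{Z_e}$ is open. For suppose that the box is centred at a point of $Z_e$, and that a point $t^*$ at less than half the radius from the centre of $T$ is not in the projection of $K$. Then $h=|t-t^*|^{2-2e}$, or $h=-\log|t-t^*|$ if $e=1$, contradicts (\ref{mp}).

Fix a box centred on $Z_e$, and let $T^\circ\subseteq T$ be the set where the number of points in the fibre of $K$ is largest. By openness, $T^\circ$ is open, and over it $K$ is locally a disjoint union of graphs of continuous maps $\psi^i$. Apply (\ref{mp}) to boxes containing a single graph. We find that $\re H(t,\psi^i(t))$ is subharmonic for every $H$, and so $H(t,\psi^i(t))$ is harmonic. Thus $\psi^i$ and $t_j\psi^i$ are harmonic, which forces $\partial\psi^i/\partial\ov t_j=0$.

Choose a linear form $\lambda(w)$ separating the points of one fibre over $T^\circ$. The function $\prod_{i\ne j}(\lambda\psi^i-\lambda\psi^j)$ is holomorphic on $T^\circ$. It tends to zero at boundary points of $T^\circ$ in $T$, since the fibres there have fewer points. By Rad\'o's theorem its extension by zero is holomorphic on $T$. So $T\setminus T^\circ$ lies in a hypersurface, across which the symmetric functions of the $\psi^i$ extend by Riemann's theorem. Hence the closure of the union of the graphs is analytic of pure dimension $e$ (see \cite[\S4]{Ch}). By openness, this closure is $Z_e\cap(T\times W)$.
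\end{proof}

\begin{proof}[Proof of Theorem 2]
Take $x=0$, and let $\fp$ be a minimal prime of $I_0$, of dimension $e$. The case $e=0$ is trivial, so let $e\ge1$.

\medskip
\noindent
{\it Step 1.} We show that $\fp$ is convergent. By Lemmas \ref{sector} and \ref{an}, $Y$ is a nonempty bounded analytic subset of $\Lambda\times\CC^{n-e}$ of pure dimension $e$. So it is a finite branched cover of $\Lambda$. In the coordinates $(\tau,u)$, the symmetric functions of its sheets are bounded and extend across $\tau=0$. The closure of $Y$ in the space of $(\tau,u,w)$ is therefore a branched cover of $\{|\tau|<\delta\}\times D$.

Resolve this closure and choose a point over $\tau=0$. We obtain a holomorphic germ $\Gamma:(\CC^e,0)\to(\CC^n,0)$ of generic rank $e$, with image in $Y\cup\{0\}$. By Lemma \ref{sector}(a), $g\circ\Gamma=0$ for all $g\in\fp$. So the prime in (G) equals $\fp$, and $\fp=I(V)R$ for an irreducible germ $V$. The image of $\Gamma$ lies in $V\cap Z$. Hence $Z$ contains nonempty open subsets of $V_{\rm reg}$ arbitrarily near $0$.

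In the special case $\fp=(w)$, the elementary symmetric functions of the values of $w_j$ on the sheets are holomorphic and $O(|\tau|^\infty)$, so they vanish. Thus
\begin{equation}\label{smooth}
\fp=(w)\ \Longrightarrow\ \Lambda\times\{0\}\subseteq Z.
\end{equation}

\medskip
\noindent
{\it Step 2.} We prove that $V\subseteq Z$ by descending induction on $e$, for all points of $Z$ at once. Choose a small representative of $V$ with $V_{\rm reg}$ connected. Let $A$ be the closure in $V_{\rm reg}$ of the relative interior of $Z\cap V_{\rm reg}$. By Step 1, $A$ is not empty.

Suppose that $A\ne V_{\rm reg}$. Then some coordinate ball $B\subset V_{\rm reg}\setminus A$ has a boundary point $y\in A$. Choose coordinates $(t,w)$ centred at $y$ in which $V=\{w=0\}$ and $B$ is a ball in the $t$-space. The restriction to $V$ of any element of $\sI_y$ is flat at $y$, so $I_y\subseteq(w)$.

If $(w)$ is not a minimal prime of $I_y$, it contains a minimal prime of dimension greater than $e$. The corresponding germ contains the germ of $V$ at $y$, and by induction it lies in $Z$. Then $y$ is interior to $A$, a contradiction. If $(w)$ is minimal, (\ref{smooth}) shows that $A$ contains a sector $\Lambda$ with vertex $y$. This sector contains a punctured disc in a complex line which is not tangent to $\partial B$, so it meets $B$. This is again a contradiction. Hence $V_{\rm reg}\subseteq Z$, and so $V\subseteq Z$.
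\end{proof}

\noindent
{\it Remark.} One cannot conclude that $Z$ itself is analytic. Let $\psi(z)$ be smooth near $0\in\CC$ and constant near each point of $S=\{\pm1/j\}$, with $0<\psi\le e^{-1/|z|^2}$ for $z\ne0$. The ideal generated by
$$w(w-\psi),\qquad w\,e^{-1/|z|^2}\sin(\pi/z)$$
is formally stable. Its zero set consists of $\{w=0\}$ and the points $(z,\psi(z))$, $z\in S$. The sum of the absolute values of the generators is at least $|w|^2/2$ if $|w-\psi|\ge|w|/2$, and at least $c|w|^2(|w-\psi|+\dist(z,S))$ otherwise. It is therefore at least $c'\,\dist(\cdot,Z)^3$, and the ideal is \L ojasiewicz.

\sect{Denjoy-Carleman classes}

To pass from $\C^\infty$ to $\C^M$, we need to know that division by holomorphic functions loses no regularity. We prove this by inserting an almost holomorphic extension of Dyn'kin's type \cite{Dy} into a division formula of Andersson \cite{An}.

\begin{lemma}\label{div}
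The ring $\C^M_0$ is flat over $\so_0$, and for every submodule $S\subseteq\so_0^r$,
$$S\C_0^\infty\cap(\C^M_0)^r=S\C^M_0.$$
\end{lemma}
\begin{proof}
It is enough to prove the equality for ideals $J$. Indeed, since $\C^\infty_0$ is flat, that case says that $\mathrm{Tor}_1(\so_0/J,\C^\infty_0/\C^M_0)=0$ for all $J$. So $\C_0^\infty/\C_0^M$ is flat, and both assertions follow.

Let $\phi$ be a row of generators of $J\ne0$, and let $f\in J\C_0^\infty\cap\C^M_0$. On a small ball in $\CC^{2n}$, with coordinates $(\xi,\omega)$, put $\eta=\omega-\ov\xi$ and
$$F_k=\sum_{|\beta|=k}\partial_{\ov\xi}^\beta f(\xi)\frac{\eta^\beta}{\beta!},\qquad\chi_k=\chi(\lambda_k\eta),\qquad\tilde f=\sum_k\chi_kF_k.$$
Here $\chi$ is a cut-off function, equal to $1$ for $|\eta|\le1/2$ and to $0$ for $|\eta|\ge1$. If $\lambda_k\to\infty$ fast enough, then $\tilde f$ is smooth, $\dbar\tilde f$ is flat on $\eta=0$, and for $z$ near $0$,
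\begin{equation}\label{and}
f(z)=\phi(z)\,u(z),\qquad u(z)=\int T_z\wedge(\tilde f-\dbar\tilde f\wedge v^z).
\end{equation}
This is the formula of \cite[\S\S2.5, 3.1]{An} with $\ell=0$. Its residue term vanishes because $J$ annihilates the residue current \cite{AW}. We need only the following properties of $T_z$ and $v^z$.

The entries of $T_z$ are finite sums of products of fixed currents, of some finite order $l$, with smooth forms. These forms have fixed compact support and depend holomorphically on the point $(z,\ov z)\in\CC^{2n}$. The form $v^z=v(\xi-z,\omega-\ov z)$ is the full Bochner-Martinelli form. The coefficients of $v$ are real analytic off the origin and homogeneous of degrees between $-1$ and $1-4n$. Since $|\eta|\le|\xi-z|+|\omega-\ov z|$, its derivatives in all the variables satisfy
\begin{equation}\label{BM}
|D^\gamma v^z|\le C^{|\gamma|+1}|\gamma|!\,|\eta|^{-4n-|\gamma|}.
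\end{equation}

Put $L=l+4n+2$ and $G_k=\sum_{|\beta|=k}\dbar(\partial_{\ov\xi}^\beta f)\,\eta^\beta/\beta!$. Since $\mu_k\le C^k$, there is $A\ge1$ such that
\begin{equation}\label{FG}
|D^\gamma F_k|+|D^\gamma G_k|\le A^{k+1}M_k|\eta|^{k-|\gamma|},\qquad|\gamma|\le L.
\end{equation}
Also $|D^\gamma\chi_k|\le C|\eta|^{-|\gamma|}$ for $|\gamma|\le L$, whatever the value of $\lambda_k$. For $k\ge L$ we have $M_k\le M_L\mu_k^{k-L}$. Hence $\|\chi_kF_k\|_{C^L}\le C2^{-k}$ whenever $k\ge L$ and $\lambda_k\ge2A\mu_k$.

We claim that (\ref{and}) remains true with $\lambda_k=2A\mu_k$ for all $k$. Use these values for $k\le K$, and sufficiently large ones for $k>K$. As $K\to\infty$, the resulting extensions converge in $C^L$. Their $\dbar$-derivatives are flat on $\eta=0$, so by Taylor's formula and (\ref{BM}) the products with $v^z$ converge in $C^l$. This proves the claim.

With this choice of $\lambda_k$, the identity $\dbar F_k=G_k-G_{k-1}$, where $G_{-1}=0$, gives
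$$\dbar\tilde f=\sum_k\big((\chi_k-\chi_{k+1})G_k+F_k\,\dbar\chi_k\big).$$
On the support of the $k$th term, the number $s=2A|\eta|$ satisfies $1/(2\mu_{k+1})\le s\le1/\mu_k$. As the $\mu_i$ increase, $M_ks^k\le M_j(2s)^j$ there for every $j\ge0$. Since $A^k|\eta|^k=2^{-k}s^k$, summing (\ref{FG}) over $k$ gives
$$|D^\gamma\dbar\tilde f|\le C^{j+1}M_j|\eta|^{j-L},\qquad|\gamma|\le l,\quad j\ge0.$$
Take $j=i+2L$ and use (\ref{BM}). The derivatives of order $i$ in $(z,\ov z)$ of $\dbar\tilde f\wedge v^z$ then have $C^l$ norm at most
$$C^{i+1}(i+l)!\,M_{i+2L}\le C_1^{i+1}\,i!\,M_i.$$
Together with the Cauchy estimates for $T_z$, this shows that $u$ is of class $\C^M$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
(a) The sheaf $\shfi=\shf^M\C^\infty$ satisfies (\ref{incl}). If the family is finite, its Wronskian ideals are \L ojasiewicz by Proposition \ref{fg}.

Suppose that $\C^M$ is quasianalytic and that $\shf^M$ is generated over $U$ by a family of sections $f$. By (\ref{zeta}), $\sW_{k,l}$ is generated by the minors formed from the sections $z^\alpha f$. These minors belong to $\C^M(U)$, and countably many of them cut out the zero set $Z$. Bierstone and Milman \cite[\S6]{BM} have shown that a decreasing sequence of zero sets of functions in a quasianalytic class $\C^M$ stabilizes near any compact set, and that such functions satisfy the \L ojasiewicz inequality. So near a given point, finitely many minors $h_i$ cut out $Z$, and a multiple of $\sum|h_i|^2$ satisfies (\ref{loj}).

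In both cases, Theorem 1 gives $\shfi=\sS\otimes\C^\infty$ with $\sS\subseteq\se$ coherent. By Lemma \ref{div}, $\shf^M\subseteq\sS\C^M=\sS\otimes\C^M$. Let $g$ be a column of minimal generators of $\sS_y$. Its entries give a basis of $\shfi_y/\fm\shfi_y$, where $\fm$ is the maximal ideal of $\C^\infty_y$. Since $\shf^M_y$ maps onto this space, there is a column $f$ of elements of $\shf^M_y$ with the same classes. Then $f=Bg$, where $B$ is of class $\C^M$ and $B(y)$ is the identity. Inverting $B$ gives $\shf^M=\sS\C^M$, and it follows that $\shf=\sS$.

(b) Suppose that $\C^M$ is quasianalytic, and let $N\subseteq\se^M_x$ be a submodule preserved by the $\partial/\partial\ov z_j$. Given $f\in N$, apply (a) to the sheaf generated near $x$ by all the $\ov z$-derivatives of $f$. Its stalk at $x$ contains $f$, lies in $N$, and is generated by holomorphic germs. Hence $N$ is generated by $N\cap\se_x$, which is finitely generated over $\so_x$.

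If $\C^M$ is not quasianalytic, the germs in $\se^M_x$ which are flat at $x$ form a nonzero submodule. It is preserved by the $\partial/\partial\ov z_j$ and contains no nonzero holomorphic germ.
\end{proof}

\end{document}
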